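\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\F}{\mathbb F}

\title{\large A short proof of the existence and uniqueness\\ of magic-faced hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-.25in}
\begin{abstract}
A labeling of the vertices of the $n$-cube by $1,\dots,2^n$ is \emph{magic-faced} if all of its square faces have equal sums. Bhargava recently showed that such labelings exist for every $n$ and are unique up to natural symmetries. His proof leads to two problems on even-sized subset sums, one for each parity of $n$.

We give a short, self-contained proof that needs neither problem. Counting each entry together with its complement reduces the classification, for both parities at once, to the uniqueness of binary expansions. It also gives a simple criterion: a labeling by $0,\dots,2^n-1$ is magic-faced if and only if adjacent labels always agree in at most one binary digit.
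\end{abstract}

\section{Introduction}

Place the numbers $1,\dots,2^n$ at the vertices of an $n$-dimensional cube, using each number once. The result is a {\it magic-faced hypercube} of dimension $n$ if the four numbers on a two-dimensional face always have the same total, the {\it magic sum}. These arrays were introduced and classified by Bhargava~\cite{Bhargava}. The aim of this note is to give a simpler proof of his classification.

\begin{theorem}[{Bhargava \cite[Theorem 1]{Bhargava}}]
\label{thm:main}
Magic-faced hypercubes of dimension $n$ exist for all $n\ge0$.
\begin{enumerate}
\item[\rm(a)] For even $n$, they number $2^n(n+1)!$, and they make up one orbit of a group $G_n\cong C_2^n\rtimes S_{n+1}$ of permutations of the $2^n$ vertices.
\item[\rm(b)] For odd $n$, they number $n\cdot 2^n n!$. Each has a unique direction $j\in\{1,\dots,n\}$ in which the two entries on every edge add up to $2^n+1$. Those with a given direction $j$ make up one orbit of a group $G_{n,j}\cong(C_2^{n-1}\rtimes S_n)\times C_2$ of permutations of the $2^n$ vertices.
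\end{enumerate}
\end{theorem}

For $n\le1$ there are no faces, and the theorem holds with the full permutation group of the one or two vertices. From now on we assume that $n\ge2$. We also lower every entry by $1$, so that a labeling is a bijection
\[
A:\F_2^n\to\{0,\dots,N\},\qquad N:=2^n-1.
\]

We deduce Theorem~\ref{thm:main} from a description of the binary digits of the entries. Write each of $0,\dots,N$ with $n$ binary digits, and let $\oplus$ denote the {\it nim-sum}, i.e., binary addition without carries. This operation makes $\{0,\dots,N\}$ an $n$-dimensional vector space over $\F_2$, in which the {\it complement} $N-m$ of a number $m$ equals $N\oplus m$. Let
\[
D:=\{N,\ N-1,\ N-2,\ N-4,\ \dots,\ N-2^{n-1}\}
\]
be the set of the $n+1$ numbers having at most one digit equal to $0$.

\begin{theorem}
\label{thm:binary}
For a bijection $A:\F_2^n\to\{0,\dots,N\}$, the following are equivalent.
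\begin{enumerate}
\item[\rm(a)] $A$ is magic-faced.
\item[\rm(b)] There are $a\in\{0,\dots,N\}$ and $d_1,\dots,d_n\in D$ such that, for all $x$,
\begin{equation}\label{eq:affine}
A(x)=a\oplus x_1d_1\oplus\cdots\oplus x_nd_n.
\end{equation}
\item[\rm(c)] The entries at any two adjacent vertices agree in at most one binary digit.
\end{enumerate}
\end{theorem}

The $n+1$ vectors of $D$ satisfy a single linear relation. It involves all of them when $n$ is even, and all but $N$ when $n$ is odd. This accounts for the groups $S_{n+1}$ and $S_n$ in Theorem~\ref{thm:main}, and it is the only way in which the parity of $n$ enters.

\subsection*{\normalsize The Khajuraho Square and Earlier Work}

The case $n=4$ has a long history, because the $4\times4$ toroidal grid is the graph of the $4$-cube. Under this identification the Khajuraho magic square is magic-faced, and Figure~\ref{fig:khajuraho} displays condition (c) for it. It is one of the $384$ most-perfect $4\times4$ squares, which were constructed by N\=ar\=aya\d{n}a Pa\d{n}\d{d}ita in 1356. Rosser and Walker~\cite{RW} proved that there are no others, and Navas~\cite{Navas} gave a geometric proof in terms of the $4$-cube. Fuller histories may be found in~\cite{Bhargava,Navas}.

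\begin{figure}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline 7&12&1&14\\ \hline 2&13&8&11\\ \hline 16&3&10&5\\ \hline 9&6&15&4\\ \hline
\end{tabular}
\hspace{3em}
\begin{tabular}{|c|c|c|c|}
\hline 0110&1011&0000&1101\\ \hline 0001&1100&0111&1010\\ \hline 1111&0010&1001&0100\\ \hline 1000&0101&1110&0011\\ \hline
\end{tabular}
\caption{The Khajuraho square (left), and its entries lowered by $1$ and written in binary (right). Neighbors on the torus agree in exactly one digit.}
\label{fig:khajuraho}
\end{figure}

Building magic arrays digit by digit is a well-known method. Berlekamp, Conway, and Guy~\cite{BCG} use nim-sums to study $4\times4$ magic squares, and Lorch~\cite{Lorch} constructs most-perfect squares from linear maps over finite fields. Gregor and Kov\'a\v{r}~\cite{GK} and Anuwiksa, Munemasa, and Simanjuntak~\cite{AMS} obtain other kinds of magic labelings of the $n$-cube by balancing each binary digit separately. Our proof that (c) implies (a) is an instance of that method. The substance of Theorem~\ref{thm:binary} is that every magic-faced hypercube arises in this way.

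We also turn the condition on faces into an additivity condition. In two dimensions, related ideas appear in the correspondence of Ollerenshaw and Br\'ee~\cite{OB} between most-perfect and reversible squares, and in the work of Huxley, Lettington, and Schmidt~\cite{HLS} relating such squares to sum systems and sum-and-distance systems.

\subsection*{\normalsize Methods and Organization}

Bhargava expresses the entries of $A$ through $n+1$ parameters $b_0,\dots,b_n$. The entries are the sums over one half of the subsets of these parameters, and which half depends on the parity of $n$. He recovers the parameters from these sums by two separate case analyses \cite[Propositions~19 and~20]{Bhargava}, which also uncover sporadic solutions that play no part in Theorem~\ref{thm:main}.

We use the same parameters, and our formula (\ref{eq:additive}) is a form of his \cite[Theorem~13]{Bhargava}. The new observation is that the other half of the subset sums is known as well: it consists of the complements $N-A(x)$, which again run through $0,\dots,N$. With \emph{all} subset sums in hand, the classical greedy argument for powers of $2$ (also given in \cite[Lemma~18]{Bhargava}) finds the parameters immediately, and both case analyses disappear.

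Section~\ref{sec:binary} proves Theorem~\ref{thm:binary}, and Section~\ref{sec:orbits} deduces Theorem~\ref{thm:main}. Neither relies on any of the works cited above. Section~\ref{sec:additional}, which is not needed for the proof, recovers the folded and associative versions of the classification.

\section{The binary digits of a magic-faced hypercube: Proof of Theorem~\ref{thm:binary}}
\label{sec:binary}

Let $e_1,\dots,e_n$ be the standard basis of $\F_2^n$, and let $|x|$ be the number of coordinates of $x$ equal to $1$. In sums of integers we read each coordinate $x_i$ as $0$ or $1$.

\subsection{Condition (a) implies (b)}

Let $A$ be magic-faced. The vertices can be partitioned into parallel faces and the mean entry is $N/2$, so the magic sum is $2N$. Conditions (a) and (b) are both unaffected by a translation $x\mapsto x+v$, so we may assume that $A(0)=0$.

Complement the entries at the odd vertices, by setting
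\[
B(x):=\begin{cases}A(x)&\text{if $|x|$ is even},\\ N-A(x)&\text{if $|x|$ is odd}.\end{cases}
\]
Every face has one diagonal of even vertices and one of odd vertices. Thus $A$ has sum $2N$ on a face exactly when $B$ has equal sums on its two diagonals:
\[
B(x)+B(x+e_i+e_k)=B(x+e_i)+B(x+e_k)\qquad(i\ne k).
\]
When $x_i=x_k=1$, this determines $B(x)$ from three vertices with fewer $1$'s. Since $B(0)=0$, induction on $|x|$ gives
\begin{equation}\label{eq:additive}
B(x)=x_1b_1+\cdots+x_nb_n,\qquad\text{where } b_i:=B(e_i).
\end{equation}
Put $b_0:=N-B(1,\dots,1)$, so that $b_0+\cdots+b_n=N$. All the $b_i$ are nonnegative, because $B$ takes its values in $\{0,\dots,N\}$.

The subsets of $\{0,\dots,n\}$ fall into complementary pairs, one for each vertex $x$, namely $\{i\ge1:x_i=1\}$ and its complement. The sums of the $b_i$ over these two subsets are $B(x)$ and $N-B(x)$. Whatever the parity of $|x|$, these are the numbers
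\[
A(x)\quad\text{and}\quad N-A(x)
\]
in some order. Both $A$ and $N-A$ are bijections onto $\{0,\dots,N\}$, so the following lemma applies. We prove it in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:twice}
If the $2^{n+1}$ subset sums of the nonnegative integers $b_0,\dots,b_n$ take each of the values $0,\dots,2^n-1$ exactly twice, then $b_0,\dots,b_n$ are $0,1,2,4,\dots,2^{n-1}$ in some order.
\end{lemma}

Hence no carries occur in (\ref{eq:additive}), and $B(x)=x_1b_1\oplus\cdots\oplus x_nb_n$. We recover $A(x)$ from $B(x)$ by complementing $|x|$ times, i.e., by nim-adding $N$ once for each $i$ with $x_i=1$. Therefore
\[
A(x)=x_1(N\oplus b_1)\oplus\cdots\oplus x_n(N\oplus b_n),
\]
and each $N\oplus b_i=N-b_i$ lies in $D$. This is (b).

\subsection{Condition (b) implies (c), and (c) implies (a)}
\label{sec:converse}

Under (b), the nim-sum of two adjacent entries is some $d_i\in D$, which has at most one digit equal to $0$. This is (c).

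Now assume (c), and suppose that three entries of a face agree in some digit. One of the three is adjacent to the other two, which must then both differ from it in every remaining digit. Those two entries are therefore equal, a contradiction. So each digit equals $1$ in exactly two of the four entries of the face, and the face has sum $2(1+2+\cdots+2^{n-1})=2N$. This is (a).

\subsection{Proof of Lemma~\ref{lem:twice}}
\label{sec:lemma}

Reorder so that $b_0\le\cdots\le b_n$. Some nonempty subset has sum $0$, so $b_0=0$. Suppose that $0\le k<n$ and that $b_i=2^{i-1}$ for $1\le i\le k$. By the uniqueness of binary expansions, the subsets of $\{0,\dots,k\}$ give each of the sums $0,\dots,2^k-1$ twice, and no others. The least sum over any other subset is therefore $2^k$. By the ordering, this least sum is also $b_{k+1}$. Thus $b_{k+1}=2^k$, and the lemma follows by induction. This completes the proof of Theorem~\ref{thm:binary}.\qed

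\section{Enumeration and orbits: Proof of Theorem~\ref{thm:main}}
\label{sec:orbits}

\subsection{Existence and enumeration}

The set $D$ spans $\{0,\dots,N\}$, since $N\oplus(N-2^k)=2^k$. As it has $n+1$ elements, exactly one nonempty subset $R\subseteq D$ has nim-sum $0$. Each digit equals $1$ in exactly $n$ elements of $D$, one of which is $N$. Hence
\[
R=\begin{cases}D&\text{if $n$ is even},\\ D\setminus\{N\}&\text{if $n$ is odd}.\end{cases}
\]
Formula (\ref{eq:affine}) defines a bijection exactly when $d_1,\dots,d_n$ are linearly independent, i.e., when they are distinct and the remaining element $d_0$ of $D$ lies in $R$. Moreover, $A$ determines $a=A(0)$ and $d_i=A(0)\oplus A(e_i)$. By Theorem~\ref{thm:binary}, magic-faced hypercubes thus correspond bijectively to tuples
\[
(a;\,d_0,\dots,d_n),\qquad 0\le a\le N,\quad (d_0,\dots,d_n)\text{ an ordering of $D$ with $d_0\in R$}.
\]
There are $2^n\,|R|\,n!$ such tuples, which proves existence and both counts.

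By (\ref{eq:affine}), for $1\le i\le n$ we have
\begin{equation}\label{eq:step}
A(x+e_i)=A(x)\oplus d_i.
\end{equation}
So the two entries on an edge in direction $i$ add up to $N$ (or to $2^n+1$, in the original labels) if and only if $d_i=N$. When $n$ is odd we have $d_0\ne N$, so this happens for exactly one direction $j\in\{1,\dots,n\}$.

\subsection{The groups}

Let $I:=\{0,\dots,n\}$ if $n$ is even. If $n$ is odd, fix $j\in\{1,\dots,n\}$ and let $I:=\{0,\dots,n\}\setminus\{j\}$. In either case, the hypercubes that should form one orbit are those whose tuples satisfy
\begin{equation}\label{eq:class}
\{d_i:i\in I\}=R.
\end{equation}

Define $e_0\in\F_2^n$ by the relation $\sum_{i\in I}e_i=0$. The vectors $e_0,\dots,e_n$ are distinct, since $|I|\ge3$. They span $\F_2^n$, and this is the only nontrivial linear relation among them. So the symmetric group $\Sym(I)$ acts linearly and faithfully on $\F_2^n$ by $\sigma e_i=e_{\sigma(i)}$, where $\sigma(j)=j$ if $n$ is odd. Let
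\[
G:=\{x\mapsto\sigma x+v\ :\ \sigma\in\Sym(I),\ v\in\F_2^n\}\ \cong\ C_2^n\rtimes\Sym(I).
\]
For even $n$, this is our group $G_n\cong C_2^n\rtimes S_{n+1}$. For odd $n$, it is our group $G_{n,j}$. In that case every $\sigma$ preserves the hyperplane $x_j=0$ and fixes $e_j$, so $G_{n,j}\cong(C_2^{n-1}\rtimes S_n)\times C_2$.

Let $A$ satisfy (\ref{eq:class}). Since $\sum_{i\in I}e_i=0$ and $\bigoplus_{i\in I}d_i=0$, equation (\ref{eq:step}) holds for $i=0$ as well. Hence
\[
A(\sigma x+v)=A(v)\oplus x_1d_{\sigma(1)}\oplus\cdots\oplus x_nd_{\sigma(n)},
\]
which is the magic-faced hypercube with tuple $(A(v);\,d_{\sigma(0)},\dots,d_{\sigma(n)})$. As $v$ and $\sigma$ vary, we obtain precisely the tuples satisfying (\ref{eq:class}), each once. So $G$ acts simply transitively on the corresponding hypercubes, and Theorem~\ref{thm:main} is proved.\qed

\section{Additional Properties}
\label{sec:additional}

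Several other results of \cite{Bhargava} can be read off from the same description. We keep the notation of Section~\ref{sec:orbits} and the assumption $n\ge2$.

\subsection{Folded hypercubes}

Let $\Gamma$ be the graph on $\F_2^n$ that joins $x$ to $x+e_i$ for $0\le i\le n$. In the terminology of \cite{Bhargava}, it is the {\it folded hypercube} for even $n$, and the {\it hierarchical folded hypercube} with direction $j$ for odd $n$. Let $A$ satisfy (\ref{eq:class}). By (\ref{eq:step}), the entries on any edge of $\Gamma$ agree in at most one digit. The argument of Section~\ref{sec:converse} applies to any $4$-cycle, so all $4$-cycles of $\Gamma$ have sum $2N$. This is \cite[Theorem~2]{Bhargava}.

Furthermore, $G=\Aut(\Gamma)$, so our permutation groups are exactly those of \cite{Bhargava}. Clearly $G\subseteq\Aut(\Gamma)$. Conversely, if $g\in\Aut(\Gamma)$, then $A\circ g$ satisfies condition (c) of Theorem~\ref{thm:binary}, so it is affine over $\F_2$, and hence so is $g$. The linear part of $g$ permutes $e_0,\dots,e_n$ and must preserve their unique relation. Thus $g\in G$.

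\subsection{Associative and most-perfect hypercubes}

A magic-faced hypercube is {\it associative} if antipodal entries always add up to $N$, i.e., if $d_1\oplus\cdots\oplus d_n=N$. For odd $n$ the left side is $N\oplus d_0$, and $d_0\neq0$, so this never happens. For even $n$ the left side is $d_0$, so the condition reads $d_0=N$. The associative hypercubes then form one orbit of the subgroup of $G$ with $\sigma(0)=0$, which is the symmetry group $W(B_n)=C_2^n\rtimes S_n$ of the cube. This is \cite[Theorem~6]{Bhargava}.

Finally, let $n=2m$ and, following \cite{Bhargava}, identify the graph of the $n$-cube with the toroidal grid $(\mathbb Z/4\mathbb Z)^m$. Faces become axis-parallel lines and $2\times2$ blocks, and the antipodal map becomes translation by $(2,\dots,2)$. The magic-faced hypercubes then become the {\it compact} magic hypercubes of order $4$ and dimension $m$, and the associative ones become the {\it most-perfect} ones. We recover Bhargava's counts $4^m(2m+1)!$ and $4^m(2m)!$ for these two families \cite[Corollary~11]{Bhargava}.

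\end{document}
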